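\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Unrefinable partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2011, Newman recorded the sequence $u(n)$ which counts the partitions of $n$ into distinct parts in which no part can be split without creating a repetition. We determine the growth of this sequence, and prove a complete asymptotic expansion with leading term $Cn^{-1/2}e^{c\sqrt n}$, where $c\approx0.643$ is explicit. More generally, for every $k\ge1$ we count unrefinable partitions by the sum of the $k$-th powers of their parts, and numerical semigroups by the sum of the $k$-th powers of their gaps. We also find the joint limit law of the largest part and the least missing part. The proof combines the circle method with a covering lemma, which shows that the largest part seldom exceeds twice the least missing part by much.
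\end{abstract}

\maketitle

\section{Introduction}

We regard a partition into distinct parts as a finite set $\lambda$ of positive integers, and call a positive integer \emph{missing} if it is not in $\lambda$. The partition is \emph{unrefinable} if no part is a sum of two or more distinct missing integers. By adding the summands in decreasing order, one sees that it is equivalent to ask that the sum of any two distinct missing integers be missing. Let $u(n)$ be the number of unrefinable partitions of $n$. The sequence begins irregularly. For instance, $u(9)=3$ counts $1+2+6$, $1+3+5$ and $2+3+4$, whereas $u(10)=1$.

This sequence was entered in the OEIS by D.~S.~Newman \cite{OEIS} in 2011. Unrefinable partitions later arose in the work of Aragona, Civino, Gavioli and Scoppola \cite{ACGS} on a chain of normalizers in the symmetric group. Aragona, Campioni, Civino and Lauria \cite{ACCL} pointed out that no formula for counting them was known, and gave an algorithm which lists them. Those whose largest part is as large as possible were counted in \cite{ACCLmax,ACC}. As far as we know, even the limit of $n^{-1/2}\log u(n)$ has not been determined.

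If we also require twice a missing integer to be missing, then $\lambda$ is the set of gaps of a numerical semigroup; this connection is studied by Campioni \cite{Campioni}. Numerical semigroups were counted asymptotically by their largest gap by Backelin \cite{Backelin}, and by their number of gaps by Zhai \cite{Zhai}, following work of Zhao \cite{Zhao}. Neither result counts them by the sum of their gaps.

We treat both families, with a more general weight. Fix an integer $k\ge1$ and write $\|\lambda\|=\sum_{x\in\lambda}x^k$. Let $u_k(n)$ be the number of unrefinable $\lambda$ with $\|\lambda\|=n$, so that $u=u_1$. Let $v_k(n)$ be the number of these which are gap sets of numerical semigroups. For $a\ge0$, put
$$g(a)=\int_a^{2a}\log\big(1+e^{-x^k}\big)\,dx-\frac{a^{k+1}}{k+1}.$$
The derivative $g'(a)=2\log(1+e^{-(2a)^k})-\log(1+e^{a^k})$ decreases strictly from $\log2$ to $-\infty$. So $g$ is strictly concave and takes its maximum at a single point $\alpha>0$. We write
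$$\Lambda=g(\alpha),\qquad y=e^{-\alpha^k},\qquad Y=e^{-(2\alpha)^k},\qquad \beta=-g''(\alpha),\qquad \gamma=\frac{(k+1)\Lambda}{k^2}.$$
These constants are positive, and the equation $g'(\alpha)=0$ reads
\begin{equation}\label{yeq}
y(1+Y)^2=1+y.
\end{equation}

\begin{theorem}\label{main}
Let $X=(kn/\Lambda)^{1/(k+1)}$. There are real constants $\mathfrak S>0,c_1,c_2,\ldots$, depending only on $k$, such that for each fixed $J\ge0$, as $n\to\infty$,
\begin{equation}\label{result}
u_k(n)=\frac{\exp\left(\frac{k+1}{k}\Lambda X\right)}{y\sqrt{(1+Y)\beta\gamma}\;X^{k}}\left(\mathfrak S+\sum_{j=1}^Jc_jX^{-j}+O(X^{-J-1})\right).
\end{equation}
The same formula holds for $v_k(n)$ with other constants $\mathfrak S^*,c_1^*,c_2^*,\ldots$, where $0<\mathfrak S^*<\mathfrak S$.
\end{theorem}

When $k=1$, equation (\ref{yeq}) says that $y\approx0.733$ is the positive root of $y^5+2y^3=1$, and we have
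$$\Lambda=\operatorname{Li}_2(-y^2)-\operatorname{Li}_2(-y)-\tfrac12\log^2y.$$
In terms of $n$, the leading term is then
\begin{equation}\label{k=1}
u(n)\sim\frac{\mathfrak S}{y\sqrt{2\beta(1+y^2)}}\cdot\frac{e^{2\sqrt{\Lambda n}}}{\sqrt n},\qquad 2\sqrt\Lambda\approx0.643.
\end{equation}
For all partitions into distinct parts, the corresponding constant in the exponent is $\pi/\sqrt3\approx1.814$.

The constants $\mathfrak S$ and $\mathfrak S^*$ are sums of exponentially convergent series. For $f\ge1$, let $\mathcal P_f$ be the set of pairs $(A,B)$ of subsets of $\{1,\ldots,f\}$ such that $f\in B$ and $B$ contains no sum of two distinct elements of $A\cup\{0\}$. Let $\mathcal P_0=\{(\emptyset,\emptyset)\}$. Then
\begin{equation}\label{series}
\mathfrak S=\sum_{f=0}^\infty r_f,\qquad r_f=\frac1{(1+y)^f}\sum_{(A,B)\in\mathcal P_f}y^{f-|A|}Y^{|B|}.
\end{equation}
Define $\mathcal P_f^*$ in the same way, without the word ``distinct''. To obtain $\mathfrak S^*$, replace $\mathcal P_f$ by $\mathcal P_f^*$ in (\ref{series}) and divide by $1+Y$. We return to these constants in Section \ref{constants}.

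The proof also describes a typical unrefinable partition. Let $m(\lambda)$ be the least missing integer and let $F(\lambda)$ be the largest part, with $F(\emptyset)=0$. Define a probability distribution on $\mathbb Z$ by
$$p_d=\frac{r_d}{\mathfrak S}\quad(d\ge1),\qquad p_d=\frac{Y(1+Y)^{d-1}}{\mathfrak S}\quad(d\le0).$$

\begin{theorem}\label{law}
The number $\nu=1/\beta-\alpha^2/(k^2\gamma)$ is positive. Choose $\lambda$ uniformly from the partitions counted by $u_k(n)$. Then for each fixed $d\in\mathbb Z$, uniformly in $m$,
$$\mathbb P\big(m(\lambda)=m,\ F(\lambda)=2m+d\big)=\frac{p_d}{\sqrt{2\pi\nu X}}\exp\left(-\frac{(m-\alpha X)^2}{2\nu X}\right)+O(X^{-1}).$$
\end{theorem}

Since $J$ is arbitrary in Theorem \ref{main}, we can also take differences, and we find that the early irregularity of the sequence dies out.

\begin{corollary}\label{cor}
As $n\to\infty$,
$$u_k(n+1)-u_k(n)\sim\frac{u_k(n)}{X^k},\qquad 1-\frac{u_k(n-1)u_k(n+1)}{u_k(n)^2}\sim\frac1{\gamma X^{2k+1}},$$
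and likewise for $v_k$. In particular, both sequences are eventually strictly increasing and strictly log-concave.
\end{corollary}

We now fix some notation. Implied constants may depend on $k$ and on the order of any expansion. When we speak of parts, an interval means the set of integers in it. We write $e(\theta)=e^{2\pi i\theta}$. The \emph{excess} of $\lambda$ is $\max(0,F(\lambda)-2m(\lambda))$. For $m\ge1$ and $f\ge0$, let
$$\Psi_{m,f}(z)=\sum_\lambda z^{\|\lambda\|},$$
where the sum is over the unrefinable $\lambda$ with $m(\lambda)=m$ and excess $f$. For real $X\ge1$, put
$$\rho=e^{-1/X^k}\quad\mbox{and}\quad\rho_x=\rho^{x^k}=e^{-(x/X)^k}.$$

When $f$ is small, $\Psi_{m,f}$ is almost a product, and the circle method applies to it. The main difficulty is to show that large $f$ can be ignored. For this we use the following covering lemma. It is an instance of the graph container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}.

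\begin{lemma}\label{cover}
Let $K\ge2$ be an integer, let $S$ be a set of $K^2$ integers, and let $I$ be a set of integers whose difference set $I-S$ has at most $N$ elements. There is a family of at most $(eK)^{N/K}$ pairs of sets $(C,D)$, each with $C\subseteq I$ and $|C|\le|D|+N/K$, such that every $T\subseteq I$ satisfies
$$T\subseteq C\quad\mbox{and}\quad D\subseteq T-S$$
for some pair in the family.
\end{lemma}

\begin{proof}
Given $T$, start with $T_0=\emptyset$. As long as there is an $x\in T$ for which more than $K$ elements of $x-S$ lie outside $T_0-S$, add such an $x$ to $T_0$. The process ends with $|T_0|\le N/K$. Put
$$D=T_0-S,\qquad C=\{x\in I:\ |(x-S)\setminus D|\le K\}.$$
Then $T\subseteq C$ and $D\subseteq T-S$. Counting the pairs $(x,s)\in C\times S$ with $x-s\in D$ gives $(K^2-K)|C|\le K^2|D|$. Since $|C|\le|I|\le N$, it follows that $|C|\le|D|+N/K$. Finally, $(C,D)$ is determined by $T_0$, and the number of choices for $T_0$ is at most
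$$\sum_{j\le N/K}\binom{|I|}{j}\le K^{N/K}(1+1/K)^{N}\le(eK)^{N/K}.$$
\end{proof}

\section{Auxiliary Lemmas}

In this section $X\ge1$ is a free parameter. Lemma \ref{tail} is an upper bound which holds for every excess. Lemmas \ref{product} and \ref{factor} give the precise information needed when the excess is small.

\begin{lemma}\label{tail}
There is a constant $\delta>0$, depending only on $k$, such that
$$\Psi_{m,f}(\rho)\ll e^{\Lambda X-\delta f}$$
uniformly for $X\ge1$, $m\ge1$ and $f\ge1$.
\end{lemma}

\begin{proof}
Give a set $\lambda$ the weight $\rho^{\|\lambda\|}=\prod_{x\in\lambda}\rho_x$. Comparing monotone sums with integrals, we have
\begin{equation}\label{E}
E_\sigma:=\prod_{x\le\sigma}\rho_x\prod_{\sigma<x\le2\sigma}(1+\rho_x)\le\exp\big(Xg(\sigma/X)\big)
\end{equation}
for every positive integer $\sigma$.

The partitions under consideration have largest part $F=2m+f$. For each positive integer $x<F/2$, at least one of $x$ and $F-x$ is a part. Hence
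$$\|\lambda\|\ge F^k+\sum_{x<F/2}x^k\ge c_0F^{k+1},\qquad c_0=\frac{2^{-k-1}}{k+1}.$$
Fix $M\ge2$ with $c_0M^k\ge4$. If $F\ge MX$, then $\rho^{\|\lambda\|/2}\le e^{-2F}$. As $\int_0^\infty e^{-x^k/2}\,dx\le2$, we obtain
$$\Psi_{m,f}(\rho)\le e^{-2F}\prod_{x\ge1}(1+\rho_x^{1/2})\le e^{-2F+2X}\le e^{-f}.$$
So we may assume that $F<MX$. Then $\rho_x\ge\mu$ for all $x\le F$, where $\mu=e^{-M^k}$.

We cover the partitions by a small number of classes. Let $K\ge2$ be an integer, to be chosen at the end. Given $\lambda$, let $\sigma$ be the smaller of $\lfloor F/2\rfloor$ and the $K^2$-th missing integer, and let $S$ be the set of missing integers up to $\sigma$. Then
$$m\le\sigma\le m+f/2,\qquad m\in S\subseteq[m,\sigma],\qquad|S|\le K^2.$$
Thus there are at most $(f+1)^{K^2+1}$ possibilities for $(\sigma,S)$.

Fix one of them, and put $I=(2\sigma,F]$ and $T=\lambda\cap I$. The set $I-S$ lies in $(\sigma,F-m]$, so it has at most $f$ elements. If $x\in T$ and $s\in S$, then $x-s>\sigma\ge s$, and therefore $x-s$ is a part. That is, $T-S\subseteq\lambda$. If $|S|=K^2$, we apply Lemma \ref{cover} with $N=f$. If $|S|<K^2$, then $\sigma=\lfloor F/2\rfloor$ and $|I|\le1$, and we use the single pair $(C,D)=(I,\emptyset)$. In both cases we obtain at most $(eK)^{f/K}$ pairs $(C,D)$ with
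\begin{equation}\label{CD}
|C|\le|D|+f/K+1,
\end{equation}
and for one of these pairs
\begin{equation}\label{class}
\lambda\cap[1,\sigma]=[1,\sigma]\setminus S,\qquad D\subseteq\lambda\setminus[1,\sigma]\subseteq\Omega:=(\sigma,2\sigma]\cup C.
\end{equation}

Now fix $(\sigma,S,C,D)$ for which (\ref{class}) has a solution, so that $D\subseteq\Omega$. The total weight of all sets satisfying (\ref{class}), unrefinable or not, is
$$W=E_\sigma\prod_{s\in S}\rho_s^{-1}\prod_{x\in C}(1+\rho_x)\prod_{x\in D}\frac{\rho_x}{1+\rho_x}.$$
The elements of $C$ and $D$ exceed $\sigma$, and $\rho_x$ decreases with $x$. So by (\ref{CD}),
\begin{equation}\label{W}
W\le\mu^{-K^2}E_\sigma\,(1+\rho_\sigma)^{|C|-|D|}\rho_\sigma^{|D|}\le2\mu^{-K^2}E_\sigma\,e^{f/K}\rho_\sigma^{|D|}.
\end{equation}

This gives a saving when $D$ is large. To obtain one when $D$ is small, choose a set $\lambda$ satisfying (\ref{class}) at random, with probability proportional to its weight. The elements $x$ of $\Omega\setminus D$ are then included independently, with probabilities $\rho_x/(1+\rho_x)\in[\mu/2,1/2]$. We bound the probability that $\lambda$ is unrefinable with largest part $F$. Since $f=(F-2\sigma)+2(\sigma-m)$, one of the following cases occurs.

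\begin{itemize}
\item $F-2\sigma\ge f/3$. There are at least $f/6-1$ pairs $\{x,F-x\}$ with $\sigma<x<F/2$, and they are disjoint. It is forbidden that both members of a pair be missing. For a pair which does not meet $D$, this event has probability at least $1/4$.
\item $\sigma-m\ge f/3$. The $\sigma-m$ pairs $\{x,x+m\}$ with $\sigma<x\le2\sigma-m$ lie in $(\sigma,2\sigma]$. They are the edges of a disjoint union of paths, so we can select at least $f/6$ of them which are disjoint. Since $x>m$, it is forbidden that $x$ be missing and $x+m$ be a part. For a pair which does not meet $D$, this event has probability at least $\mu/4$.
\end{itemize}

In either case at most $|D|$ of the disjoint pairs meet $D$, and the events belonging to the other pairs are independent. The probability in question is therefore at most $\exp(-\frac\mu4\max(0,f/6-1-|D|))$. By (\ref{E}) and (\ref{W}), the contribution of the class to $\Psi_{m,f}(\rho)$ is
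\begin{equation}\label{classbound}
\ll_K\exp\left(Xg(\sigma/X)+\frac fK-\Big(\frac\sigma X\Big)^k|D|-\frac\mu4\max\Big(0,\frac f6-|D|\Big)\right).
\end{equation}
Define $\delta\in(0,1)$, independently of $K$, by
$$2\delta=\min\left(\frac{(\alpha/2)^k}6,\ \frac\mu{24},\ \frac{\Lambda-g(\alpha/2)}M\right).$$
If $\sigma\ge\alpha X/2$, then the last two terms of the exponent in (\ref{classbound}) add up to at most $-2\delta f$. If $\sigma<\alpha X/2$, then $Xg(\sigma/X)\le Xg(\alpha/2)\le\Lambda X-2\delta f$, because $f<MX$. So the exponent is always at most $\Lambda X+f/K-2\delta f$. Summing over the classes, we find that
$$\Psi_{m,f}(\rho)\ll_K(f+1)^{K^2+1}\exp\left(\Lambda X-2\delta f+\frac{2+\log K}Kf\right).$$
The lemma follows on fixing $K$ so that $(2+\log K)/K\le\delta/2$.
\end{proof}

Every $\lambda$ with $m(\lambda)=m$ and $F(\lambda)\le2m$ is unrefinable. Hence
$$\Psi_{m,0}(z)=\prod_{x<m}z^{x^k}\prod_{m<x\le2m}(1+z^{x^k}).$$
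To estimate this product we introduce the function
$$G(a,w)=\int_a^{2a}\log\big(1+e^{-wx^k}\big)\,dx-\frac{wa^{k+1}}{k+1},$$
which is analytic near $(\alpha,1)$.

\begin{lemma}\label{product}
There are a neighbourhood $\mathcal N$ of $(\alpha,1)$ in $\mathbb C^2$ and analytic functions $b_0,b_1,\ldots$ on $\mathcal N$, real at real points, with the following property. If $a=m/X$, $z=e^{-w/X^k}$ and $(a,w)\in\mathcal N$, then for each fixed $N\ge1$,
$$\Psi_{m,0}(z)=e^{XG(a,w)}\left(\sum_{j<N}b_j(a,w)X^{-j}+O(X^{-N})\right).$$
Moreover, $b_0(\alpha,1)=\kappa$, where $\kappa=y^{-1}(1+Y)^{-1/2}$.
\end{lemma}

\begin{proof}
Write $L(x)=\log(1+e^{-wx^k})$. For $w$ near $1$, this function is analytic and bounded in a fixed neighbourhood of the segment from $\alpha/2$ to $3\alpha$. We have
$$\log\Psi_{m,0}(z)=-w\sum_{x<m}(x/X)^k+\sum_{m<x\le2m}L(x/X).$$
Applying the Euler--Maclaurin formula to both sums, we see that this is
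$$XG(a,w)+\frac{wa^k+L(2a)-L(a)}2+\sum_{1\le j<N}h_j(a,w)X^{-j}+O(X^{-N}),$$
where the $h_j$ are analytic and real at real points. Exponentiating gives the expansion. We have $b_0(\alpha,1)^2=(1+Y)/(y(1+y))$, and this equals $\kappa^2$ by (\ref{yeq}).
\end{proof}

The next lemma adapts Zhao's description \cite{Zhao} of the numerical semigroups with $F<3m$. Put
$$R_f(a,w,t)=\prod_{j=1}^f\big(1+e^{-w(a+jt)^k}\big)^{-1}\sum_{(A,B)\in\mathcal P_f}\ \prod_{j\in[1,f]\setminus A}e^{-w(a+jt)^k}\prod_{j\in B}e^{-w(2a+jt)^k},$$
so that $R_f(\alpha,1,0)=r_f$.

\begin{lemma}\label{factor}
If $0\le f<m$, $a=m/X$ and $z=e^{-w/X^k}$ with $\Re w>0$, then
\begin{equation}\label{factorization}
\Psi_{m,f}(z)=\Psi_{m,0}(z)R_f(a,w,1/X).
\end{equation}
Further, there is an $\eta>0$, depending only on $k$, such that $R_f$ is analytic and
\begin{equation}\label{Rbound}
R_f(a,w,t)\ll r_f\ll e^{-\delta f}
\end{equation}
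in the polydisc with centre $(\alpha,1,0)$ and radius $\eta(f+1)^{-2}$.
\end{lemma}

\begin{proof}
The case $f=0$ is trivial, so let $f\ge1$. For a set $\lambda$ with $m(\lambda)=m$ and $F(\lambda)=2m+f$, let
$$A=\{j\in[1,f]:m+j\notin\lambda\},\qquad B=\{j\in[1,f]:2m+j\in\lambda\}.$$
If two missing integers have sum at most $2m+f$, then both lie in $m+(A\cup\{0\})$. Hence $\lambda$ is unrefinable exactly when $(A,B)\in\mathcal P_f$. As $f<m$, the intervals $(m,m+f]$ and $(2m,2m+f]$ are disjoint, and the parts in $(m+f,2m]$ are unrestricted. This proves (\ref{factorization}).

Now fix $f$, take $w=1$ and $X=m/\alpha$, and let $m\to\infty$. By Lemma \ref{product} and (\ref{factorization}), $e^{-\Lambda X}\Psi_{m,f}(\rho)$ tends to $\kappa r_f$. Since Lemma \ref{tail} is uniform in all its parameters, it gives $r_f\ll e^{-\delta f}$.

Each term of $R_f$ is a product of at most $3f$ factors. In the polydisc, each factor equals its positive value at the centre multiplied by $1+O(\eta/(f+1))$. So for small $\eta$ no denominator vanishes, and $R_f\ll r_f$.
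\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $n$ is large and $X$ is as in the theorem, so that $n/X^k=\Lambda X/k$. Write
$$\mathcal E=\exp\left(\tfrac{k+1}k\Lambda X\right),\qquad\varepsilon=X^{-1/2},\qquad H=(\log X)^2.$$
We call a quantity \emph{negligible} if it is $O(\mathcal EX^{-N})$ for every fixed $N$. The letter $c$ denotes positive constants depending only on $k$.

By Cauchy's formula, the number of partitions counted by $u_k(n)$ with least missing integer $m$ and excess $f$ is
\begin{equation}\label{cauchy}
u_k(n;m,f)=\int_{-1/2}^{1/2}z^{-n}\Psi_{m,f}(z)\,d\theta,\qquad z=\rho e(\theta).
\end{equation}
Since $1,\ldots,m-1$ are parts, this vanishes unless $m\ll X$. We define real variables $s$ and $\tau$ by
$$a=\frac mX=\alpha+\varepsilon s,\qquad w=1-2\pi iX^k\theta=1-i\varepsilon\tau.$$
Then $z=e^{-w/X^k}$, $z^{-n}=e^{w\Lambda X/k}$ and $d\theta=\varepsilon\,d\tau/(2\pi X^k)$. The whole of the expansion (\ref{result}) will come from the range
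\begin{equation}\label{central}
f\le H,\qquad|s|\le X^{1/10},\qquad|\tau|\le X^{1/10}.
\end{equation}
We evaluate this contribution first, and afterwards show that the rest is negligible.

Let $\phi(a,w)=G(a,w)+w\Lambda/k$. For real $w>0$, a change of variable gives $G(a,w)=w^{-1/k}g(aw^{1/k})$. Since $g'(\alpha)=0$, the Taylor series of $\phi$ at $(\alpha,1)$ is
$$\phi(a,w)=\frac{k+1}k\Lambda+\frac\gamma2(w-1)^2-\frac\beta2\Big(a-\alpha+\frac\alpha k(w-1)\Big)^2+\sum_{l\ge3}\phi_l(a-\alpha,w-1),$$
where $\phi_l$ is a real homogeneous polynomial of degree $l$. Computing the second derivative in $w$ both from this series and from the definition of $G$, we obtain
\begin{equation}\label{omega}
\omega:=\gamma-\frac{\beta\alpha^2}{k^2}=\int_\alpha^{2\alpha}\frac{x^{2k}e^{x^k}}{(1+e^{x^k})^2}\,dx>0.
\end{equation}
In the new variables,
\begin{equation}\label{phase}
e^{X\phi(a,w)}=\mathcal E\,e^{Q(s,\tau)}\exp\Big(\sum_{l\ge3}\varepsilon^{l-2}\phi_l(s,-i\tau)\Big),
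\end{equation}
where
\begin{equation}\label{Q}
Q(s,\tau)=-\frac\gamma2\tau^2-\frac\beta2\Big(s-\frac{i\alpha\tau}k\Big)^2=-\frac\beta2s^2+\frac{i\alpha\beta}ks\tau-\frac\omega2\tau^2.
\end{equation}
By (\ref{omega}), the real part of $Q$ is negative definite.

In the range (\ref{central}) we have $f<m$ and $(a,w)\in\mathcal N$. Fix $N\ge1$. Lemmas \ref{product} and \ref{factor} give
\begin{equation}\label{integrand}
z^{-n}\sum_{f\le H}\Psi_{m,f}(z)=e^{X\phi(a,w)}\Big(\sum_{j<N}b_j(a,w)\varepsilon^{2j}+O(\varepsilon^{2N})\Big)\sum_{f\le H}R_f(a,w,\varepsilon^2).
\end{equation}
Put $V=1+|s|+|\tau|$. The point $(a,w,\varepsilon^2)$ is within $\varepsilon V\ll X^{-2/5}$ of $(\alpha,1,0)$. For $f\le H$, this is less than half the radius of the polydisc in Lemma \ref{factor}. By (\ref{Rbound}) and Cauchy's estimates, the Taylor coefficients of $R_f$ of order less than $N$ are $O((f+1)^{2N}e^{-\delta f})$, and the remainder after these terms is
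$$\ll(f+1)^{2N}e^{-\delta f}(\varepsilon V)^N.$$
These bounds are summable over $f$. Moreover, extending the sum of each Taylor coefficient from $f\le H$ to all $f$ introduces an error $O(e^{-\delta H/2})=O(\varepsilon^N)$.

We also expand each $b_j$ about $(\alpha,1)$. Up to an error $O((\varepsilon V)^N)$, the product of the last two factors in (\ref{integrand}) is then the part of degree less than $N$ of a formal power series in $\varepsilon s$, $i\varepsilon\tau$ and $\varepsilon^2$. The coefficients of this series are real and depend only on $k$, and its constant term is $\kappa\mathfrak S$.

Multiply this polynomial by the last factor in (\ref{phase}). For fixed $s$ and $\tau$, the product is an analytic function of $\varepsilon$ which is $O(1)$ in the disc $|\varepsilon|\le cV^{-3}$. Our value $\varepsilon=X^{-1/2}$ is less than half this radius, since $V^3\ll X^{3/10}$. Taylor's theorem therefore gives
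\begin{equation}\label{expansion}
z^{-n}\sum_{f\le H}\Psi_{m,f}(z)=\mathcal E\,e^{Q(s,\tau)}\Big(\sum_{l<N}\varepsilon^lP_l(s,i\tau)+O(\varepsilon^NV^{3N})\Big).
\end{equation}
Here the $P_l$ are real polynomials depending only on $k$ and $l$, and $P_0=\kappa\mathfrak S$. The expressions that we have expanded are unchanged when $\varepsilon$, $s$ and $\tau$ all change sign. Hence $P_l(-s,-i\tau)=(-1)^lP_l(s,i\tau)$.

We now integrate (\ref{expansion}) over $\theta$ and sum over $m$. Because $\Re Q$ is negative definite, the error term contributes $O(\mathcal EX^{-k}\varepsilon^N)$, and in the other terms we may drop the restrictions on $s$ and $\tau$ at negligible cost. Then $s$ runs over a translate of $\varepsilon\mathbb Z$. The function $\psi_l(s)=\int_{\mathbb R}P_l(s,i\tau)e^{Q(s,\tau)}\,d\tau$ is a Schwartz function, so Poisson summation gives
$$\varepsilon\sum_s\psi_l(s)=\int_{\mathbb R}\psi_l(s)\,ds+O(\varepsilon^N),$$
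uniformly in the translate. Thus the range (\ref{central}) contributes
\begin{equation}\label{mainterm}
\frac{\mathcal E}{2\pi X^k}\Big(\sum_{l<N}\varepsilon^lI_l+O(\varepsilon^N)\Big),\qquad I_l=\iint_{\mathbb R^2}P_l(s,i\tau)e^{Q(s,\tau)}\,ds\,d\tau.
\end{equation}
By parity, $I_l=0$ for odd $l$. Replacing $\tau$ by $-\tau$ conjugates the integrand, so every $I_l$ is real. Integrating first over $s$, using the first expression in (\ref{Q}), we find that
$$I_0=\frac{2\pi\kappa\mathfrak S}{\sqrt{\beta\gamma}}.$$
With $N=2J+2$, the expression (\ref{mainterm}) is therefore the right-hand side of (\ref{result}).

It remains to bound the contribution from outside (\ref{central}). By positivity, $u_k(n;m,f)\le e^{\Lambda X/k}\Psi_{m,f}(\rho)$. So Lemma \ref{tail} shows that the terms with $f>H$ contribute $O(\mathcal EXe^{-\delta H})$, which is negligible.

Suppose next that $f\le H$ and $m\ll X$. Then $\rho_m\gg1$. Ignoring all conditions on the parts in $(m,2m+f]$ and using (\ref{E}), we have
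\begin{equation}\label{crude}
\Psi_{m,f}(\rho)\le2^f\rho_m^{-1}E_m\ll2^H\exp\big(Xg(m/X)\big).
\end{equation}
If $|s|>X^{1/10}$, then $|m/X-\alpha|>X^{-2/5}$. As $g$ is concave and $g''(\alpha)<0$, this gives $Xg(m/X)\le\Lambda X-cX^{1/5}$. Hence these terms are also negligible.

The last range is $|\tau|>X^{1/10}$, and for this we need an estimate for exponential sums. Near rationals with denominator greater than $1$ we argue as Gafni \cite{Gafni} does for partitions into powers. Lemma 1 of that paper states that for each $k\ge2$ there is a $\delta_k>0$ such that
\begin{equation}\label{gauss}
\Big|\sum_{x=1}^qe(bx^k/q)\Big|\le(1-\delta_k)q\qquad(q>1,\ (b,q)=1).
\end{equation}
For $k=1$ the sum vanishes, so (\ref{gauss}) holds then as well.

\begin{lemma}\label{minor}
Let $\mathcal I=(\frac54\alpha X,\frac74\alpha X]$. For large $X$ and $|\theta|\le\frac12$,
$$\sum_{x\in\mathcal I}\big(1-\cos2\pi\theta x^k\big)\gg X\min(1,X^k|\theta|)^2.$$
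\end{lemma}

\begin{proof}
If $|\theta|(2\alpha X)^k\le\frac12$, apply to each term the inequality $1-\cos2\pi t\ge8t^2$, valid for $|t|\le\frac12$. Otherwise we show that the sum is $\gg X$. By Dirichlet's theorem, we may write $\theta=b/q+\xi$ with
$$(b,q)=1,\qquad1\le q\le X^{k-1/2},\qquad|\xi|\le q^{-1}X^{1/2-k}\le q^{-2}.$$
If $q>X^{1/2}$, then $k\ge2$. Weyl's inequality \cite[Lemma 2.4]{Vaughan} states that
$$\sum_{x\le P}e(\theta x^k)\ll P^{1+o(1)}\big(q^{-1}+P^{-1}+qP^{-k}\big)^{2^{1-k}}.$$
Taking $P$ to be each endpoint of $\mathcal I$, we get $\sum_{x\in\mathcal I}e(\theta x^k)=o(X)$, which suffices.

If $q\le X^{1/2}$, then periodicity modulo $q$ and partial summation give
$$\sum_{x\in\mathcal I}e(\theta x^k)=\frac Xq\sum_{x=1}^qe(bx^k/q)\int_{5\alpha/4}^{7\alpha/4}e(\xi X^kt^k)\,dt+O\big(q(1+X^k|\xi|)\big),$$
and the error is $O(X^{1/2})$. When $q>1$, the result follows from (\ref{gauss}). When $q=1$, we have $b=0$, and the sum in the lemma is
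$$X\int_{5\alpha/4}^{7\alpha/4}\big(1-\cos(2\pi\theta X^kt^k)\big)\,dt+O(X^{1/2}).$$
As a function of $\theta X^k$, this integral is continuous, is positive away from $0$, and tends to $\alpha/2$ at infinity. It is therefore $\gg1$ for $|\theta|X^k\ge\frac12(2\alpha)^{-k}$.
\end{proof}

Let $f\le H$ and $|s|\le X^{1/10}$. Then $\mathcal I\subseteq(m+f,2m)$. As we saw in the proof of Lemma \ref{factor}, the parts in $\mathcal I$ are unrestricted. So $\Psi_{m,f}(z)$ is $\prod_{x\in\mathcal I}(1+z^{x^k})$ times a polynomial with non-negative coefficients. For $x\in\mathcal I$ we have $\rho_x\gg1$, and
$$\frac{|1+\rho_xe(\theta x^k)|^2}{(1+\rho_x)^2}=1-\frac{2\rho_x}{(1+\rho_x)^2}\big(1-\cos2\pi\theta x^k\big).$$
Hence Lemma \ref{minor} gives
\begin{equation}\label{decay}
|\Psi_{m,f}(\rho e(\theta))|\le\Psi_{m,f}(\rho)\exp\big(-c\min(X,\tau^2)\big).
\end{equation}
By (\ref{crude}) and (\ref{decay}), the part of (\ref{cauchy}) with $|\tau|>X^{1/10}$ is $O(\mathcal E\,2^He^{-cX^{1/5}})$. The sum of this over $m$ and $f$ is negligible, and (\ref{result}) is proved.

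For $v_k(n)$, we restrict $\Psi_{m,f}$ to gap sets of numerical semigroups. This only decreases the coefficients, so Lemma \ref{tail} and (\ref{crude}) remain valid. For $f<m$, the set $\lambda$ is such a gap set exactly when $2m\notin\lambda$ and $(A,B)\in\mathcal P_f^*$. So (\ref{factorization}) holds once we replace $\mathcal P_f$ by $\mathcal P_f^*$ in $R_f$ and divide by $1+e^{-w(2a)^k}$. The bound (\ref{Rbound}) still holds, since it was proved term by term and $\mathcal P_f^*\subseteq\mathcal P_f$. The parts in $\mathcal I$ are still unrestricted, so (\ref{decay}) holds too. The argument above now gives (\ref{result}) for $v_k(n)$, with leading constant $\mathfrak S^*$. Finally, $1\le(1+Y)\mathfrak S^*\le\mathfrak S$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{law} and Corollary \ref{cor}}

We keep the variables $s$ and $\tau$. By (\ref{omega}), $\nu=\omega/(\beta\gamma)>0$. Fix $d$. If $|s|>X^{1/10}$, then by (\ref{crude}) and Theorem \ref{main} the probability in Theorem \ref{law} is $O(X^{-1})$, and so is the claimed main term. We may therefore assume that $|s|\le X^{1/10}$.

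If $d\ge1$, the unrefinable partitions with $m(\lambda)=m$ and $F(\lambda)=2m+d$ have generating function $\Psi_{m,d}(z)$. If $d\le0$, their generating function is
$$\Psi_{m,0}(z)\,z^{(2m+d)^k}\prod_{x=2m+d}^{2m}(1+z^{x^k})^{-1}.$$
In both cases the parts in $\mathcal I$ are unrestricted, so the range $|\tau|>X^{1/10}$ is negligible as before. For $|\tau|\le X^{1/10}$, the generating function is in both cases $\Psi_{m,0}(z)(\mathfrak Sp_d+O_d(\varepsilon V))$. By Lemma \ref{product} and (\ref{phase}), the coefficient of $z^n$ is
$$\frac{\mathcal E\varepsilon}{2\pi X^k}\left(\kappa\mathfrak Sp_d\int_{\mathbb R}e^{Q(s,\tau)}\,d\tau+O_d(\varepsilon)\right).$$
From the second expression in (\ref{Q}),
$$\int_{\mathbb R}e^{Q(s,\tau)}\,d\tau=\sqrt{\frac{2\pi}\omega}\exp\left(-\frac{\beta s^2}2-\frac{\alpha^2\beta^2s^2}{2k^2\omega}\right)=\sqrt{\frac{2\pi}\omega}\,e^{-s^2/(2\nu)}.$$
Theorem \ref{law} follows on dividing by
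$$u_k(n)=\frac{\kappa\mathfrak S\,\mathcal E}{\sqrt{\beta\gamma}\,X^k}\big(1+O(X^{-1})\big).$$

For the corollary, take $J=2k+1$ in Theorem \ref{main}. Then $\log u_k(n)=\Phi(n)+O(X^{-2k-2})$, where
$$\Phi(n)=\frac{k+1}k\Lambda X-k\log X+\log\frac{\kappa}{\sqrt{\beta\gamma}}+\log\Big(\mathfrak S+\sum_{j=1}^Jc_jX^{-j}\Big).$$
Regard $n$ as a real variable. Since $dX/dn=k/((k+1)\Lambda X^k)$, we have
$$\Phi'(n)=X^{-k}\big(1+O(X^{-1})\big),\qquad\Phi''(n)=-\gamma^{-1}X^{-2k-1}\big(1+O(X^{-1})\big).$$
So the first and second differences of $\log u_k(n)$ are asymptotic to $X^{-k}$ and $-\gamma^{-1}X^{-2k-1}$, respectively. Exponentiating gives both assertions, and the proof for $v_k$ is the same.

\section{Computing the Constants}\label{constants}

Since $Y=y^{2^k}$, equation (\ref{yeq}) is a polynomial equation for $y$. Once it is solved, $\Lambda$ is given by a single integral, and
$$\beta=k\alpha^{k-1}\left(\frac{2^{k+1}Y}{1+Y}+\frac1{1+y}\right).$$
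In (\ref{series}) the sum over $B$ can be carried out. For $A\subseteq[1,f-1]$, let $\Sigma(A)$ be the set of sums of two distinct elements of $A\cup\{0\}$. Then for $f\ge1$,
$$r_f=\frac Y{(1+y)^f}\sum_{\substack{A\subseteq[1,f-1]\\ f\notin\Sigma(A)}}y^{f-|A|}(1+Y)^{|[1,f-1]\setminus\Sigma(A)|}.$$
The series for $\mathfrak S$ thus begins with $r_0=1$ and
$$r_1=\frac{yY}{1+y},\qquad r_2=\frac{yY\big(1+y(1+Y)\big)}{(1+y)^2},\qquad r_3=\frac{y^2Y(1+Y)\big(2+y(1+Y)\big)}{(1+y)^3}.$$
The constants in Lemma \ref{tail} are effective, so in principle (\ref{Rbound}) allows $\mathfrak S$ to be computed to any accuracy. We have made no attempt to optimize them. By (\ref{mainterm}), the remaining coefficients in Theorem \ref{main} are
$$c_j=\frac{\sqrt{\beta\gamma}}{2\pi\kappa}\,I_{2j}.$$
Each is a finite linear combination of convergent series, obtained by summing a Taylor coefficient of $R_f$ over $f$.

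For $k=1$ one finds $\alpha\approx0.310$, $\Lambda\approx0.103$, $\beta\approx1.975$ and $\nu\approx0.040$. The constant in front of (\ref{k=1}) is approximately $0.553\,\mathfrak S$. By Theorem \ref{law}, a typical unrefinable partition of $n$ has least missing part about $0.97\sqrt n$, and its largest part differs from twice this number by a bounded amount.

\begin{thebibliography}{99}

\bibitem{ACC} R.~Aragona, L.~Campioni and R.~Civino, \emph{The number of maximal unrefinable partitions}, arXiv:2206.04261.

\bibitem{ACCLmax} R.~Aragona, L.~Campioni, R.~Civino and M.~Lauria, \emph{On the maximal part in unrefinable partitions of triangular numbers}, Aequationes Math. \textbf{96} (2022).

\bibitem{ACCL} R.~Aragona, L.~Campioni, R.~Civino and M.~Lauria, \emph{Verification and generation of unrefinable partitions}, Inform. Process. Lett. \textbf{181} (2023); arXiv:2112.15096.

\bibitem{ACGS} R.~Aragona, R.~Civino, N.~Gavioli and C.~M.~Scoppola, \emph{Unrefinable partitions into distinct parts in a normalizer chain}, Discrete Math. Lett. \textbf{8} (2022).

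\bibitem{Backelin} J.~Backelin, \emph{On the number of semigroups of natural numbers}, Math. Scand. \textbf{66} (1990), 197--215.

\bibitem{Campioni} L.~Campioni, \emph{Unrefinable partitions into distinct parts and numerical semigroups}, arXiv:2601.10227.

\bibitem{Gafni} A.~Gafni, \emph{Power partitions}, J. Number Theory \textbf{163} (2016), 19--42.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{OEIS} D.~S.~Newman, Entry A179009, The On-Line Encyclopedia of Integer Sequences, 2011.

\bibitem{Sap} A.~A.~Sapozhenko, \emph{On the number of independent sets in extenders}, Diskret. Mat. \textbf{13} (2001), 56--62.

\bibitem{Vaughan} R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, second ed., Cambridge University Press, 1997.

\bibitem{Zhai} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.

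\bibitem{Zhao} Y.~Zhao, \emph{Constructing numerical semigroups of a given genus}, Semigroup Forum \textbf{80} (2010), 242--254.

\end{thebibliography}

\end{document}
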